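# Long distance local local oscillator continuous variable quantum key distribution with an untrusted image band

Claude

*Autonomous unpublished manuscript*

## Abstract

Long-distance continuous variable quantum key distribution (CV-QKD) with a local local oscillator often uses one balanced detector at an intermediate frequency. Its key rate is then computed as if the image band were vacuum, although that band passes through the eavesdropper's hands. We prove composable finite-size security against general attacks without this assumption on the quantum signals. The only randomness of the measured quadrature comes from the private phase diffusion of the receiver's laser. Modulating the image band as well doubles the leading term of the key rate. We evaluate the bound with the loss, detector, excess noise and block size of a recent 120 km experiment, a 10 kHz local oscillator and a net reconciliation efficiency of 95%. It gives 16.1 kbps at security parameter $10^{-10}$, compared with the reported 5.36 kbps under a weaker analysis. It remains positive at 150 km with larger blocks. All rates are calculated, not measured.

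## 1. Introduction

CV-QKD distributes secret keys with coherent states and ordinary coherent receivers [1,2]. Generating the local oscillator (LO) inside Bob's laboratory [3,4] keeps it out of Eve's reach and removes its attenuation by the fiber. This local local oscillator (LLO) design has become standard for long links.

Qi et al. [5] reported 5.36 kbps over 120 km (24 dB) with $10^{11}$ symbols, using a finite-size formula for collective attacks. Hajomer et al. [6] obtained a finite-size key at 17 dB alongside classical traffic. Xu et al. [7] reached composable security against collective attacks at 16.2 dB, a finite-size key at 20.3 dB and an asymptotic key at 24.4 dB. On the theoretical side, Leverrier [8] recently proved finite-key security against general attacks, without active symmetrization, for ideal heterodyne detection.

The receivers of [5,6] are not ideal heterodyne detectors. They contain one balanced homodyne detector (BHD), and the vacuum port of the heterodyne model is replaced by the image band on the other side of the LO [9]. Eve has access to this band. The loophole is known, and the published remedies remove the band, either with an optical filter [10] or with a 90° hybrid and a second BHD [11]. Rao et al. [12] proposed a related protocol that measures one quadrature in a randomly rotating frame. We know of no finite-key proof against general attacks for a single BHD whose basis is set by a freely diffusing laser. The difficulty is that the basis stays nearly constant over thousands of samples.

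Here we give such a proof. The main tool is an operator inequality that replaces the correlated LO phases by independent ones, with an explicit penalty. It lets a noise test bound the number of excess photons in both bands. Since the image band is then paid for, Alice can use it to carry key. We also give an attack showing that phase diffusion is necessary.

The result improves on [5] in security level and in calculated rate and reach. It extends the general-attack guarantee of [8] to a receiver that [8] does not cover. It needs one assumption on the pilot, stated as A2 below, and it does not replace an experimental demonstration.

## 2. Protocol

### A. Optical Setup

Quadratures are $x_\phi(b)=(be^{-i\phi}+b^\dagger e^{i\phi})/\sqrt2$, with vacuum variance $1/2$. Let $b_{\rm s}$ and $b_{\rm im}$ be the signal and image modes of one symbol, and let $\phi$ be the LO phase. After down-conversion the BHD delivers the complex sample [9,11]

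$$b_{\rm s}e^{-i\phi}+b_{\rm im}^\dagger e^{i\phi}.\tag{1}$$

Its real and imaginary parts are the quadratures $x_\phi$ of the modes $(b_{\rm s}+b_{\rm im})/\sqrt2$ and $-i(b_{\rm s}-b_{\rm im})/\sqrt2$. A block of $N/2$ symbols is therefore a homodyne measurement of $N$ modes $b_1,\dots,b_N$. The two modes of a symbol share one phase.

Alice modulates **both** sidebands independently. Equivalently, she sends coherent states $|\alpha_j\rangle$, $j=1,\dots,N$, with independent circular Gaussian amplitudes of mean photon number $\mu=V_A/2$. We write $\nu=\mu/(\mu+1)$.

After rescaling, a detector with efficiency $\eta$ and electronic noise $v_{\rm el}$ equals an ideal detector preceded by transmittance $\eta/(1+v_{\rm el})$ [13]. We give this loss to Eve. For fiber transmittance $T$, the total transmittance is $\tau=\eta T/(1+v_{\rm el})$.

Eve may apply any joint operation to all signals and pilots. The source, the shot-noise calibration and the linearity of the detector are taken as ideal. Two further assumptions concern Bob.

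**A1 (private phase diffusion).** The LO phase of the first symbol is uniform. Its increments between symbols are independent centered Gaussians of variance $q=2\pi\Delta f/R$, for linewidth $\Delta f$ and symbol rate $R$. The phases are independent of everything Eve does until the block has been detected. Afterwards she may learn all of them. We put

$$M=2\coth q\approx 2/q .\tag{2}$$

**A2 (covariant phase reference).** Bob's phase estimate is $\theta_j=\phi_j+\omega_j$. The errors $\omega_j$ may be controlled by Eve and correlated with her system, but they are generated independently of the LO phases.

A2 holds when each symbol's pilot is detected at that symbol's LO phase and the pilot's own image mode is vacuum. The pilot outcome is then $e^{-i\phi}$ times a variable that does not depend on $\phi$. A notch filter at the pilot's mirror frequency, or a phase-diverse detector on the pilot alone, enforces this. Neither has to act on the quantum sidebands.

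### B. Digital Signal Processing

Bob announces the $\theta_j$ after detecting the block. To each real sample $x_j$ he adds private Gaussian noise of small variance $\sigma^2$, and calls the result $y_j$. Alice performs the phase compensation:

$$X_j+iP_j=\sqrt{2/\nu}\;\bar\alpha_j e^{i\theta_j}.\tag{3}$$

Both $X_j$ and $P_j$ have variance $\mu+1$.

The honest channel has input-referred excess noise $\xi$, in shot-noise units. On it, $x_j$ equals $gX_j$ plus independent Gaussian noise of variance $1/2+p$, where

$$g=\sqrt{\tau\nu},\qquad p=\frac{\tau\xi}{2},\qquad I_{AB}=\frac12\ln\!\Big(1+\frac{\tau\mu}{1/2+p+\sigma^2}\Big).\tag{4}$$

Here $I_{AB}$ is the mutual information in nats per sample. This model only fixes the parameters and the abort probability. Security does not rely on it.

### C. Post-processing

Bob encodes a uniform $n_U$-bit string $U$ by multidimensional reverse reconciliation [14] and publishes a real-valued message $C$. We use two standard properties of this method:

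- $y$ is determined by $(U,C)$.
- If the $y_j$ are independent, identically distributed centered Gaussians, then $U$ is uniform and independent of $C$.

Up to $n_r$ further bits are exchanged. They repair failed frames and include an $n_v$-bit two-universal verification tag. The net efficiency $\beta$ is defined by $(n_U-n_r)\ln2=\beta NI_{AB}$.

As in [8], Alice reconstructs $y$ and tests all the data after reconciliation. Fix positive numbers $L,\lambda,\gamma,n_{\max}$ and thresholds $t_1,\dots,t_4$. With $g_1=g$ and $g_2=3g/2$, define for $i=1,2$

$$c_i=\frac{(1-g_i^2)(1-0.76\lambda M-720\lambda)}{1+2\sigma^2},\qquad k_i=\frac{t_i+0.53\lambda^2+L/N}{\lambda c_i}.\tag{5}$$

The remaining constants are

$$\begin{gathered}
V_d=k_1+\tfrac12,\quad V_e=\mu+\tfrac12,\quad V_a=\frac{V_e+g^2V_d}{1-g^2},\quad V_b=\frac{V_d+g^2V_e}{1-g^2},\\
\kappa=\frac{g(V_d+V_e)}{V_d+g^2V_e},\quad s=\sqrt{\frac{V_aV_b}{V_dV_e}},\quad \mu_3=\frac{V_a}{s}-\frac12,\quad v=s\big(\tfrac12+\kappa^2\sigma^2\big),\\
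z=\frac{k_1}{k_1+1},\quad \nu_3=\frac{\mu_3}{\mu_3+1},\quad \delta=\frac{(\nu z)^4\,\nu_3^{-n_{\max}}}{\sqrt{2\pi\sigma^2}} .
\end{gathered}\tag{6}$$

Alice computes

$$r_{ij}=\frac{y_j-g_iX_j}{\sqrt{1+2\sigma^2}},\qquad S_j=\frac12\Big[s(X_j-\kappa y_j)^2+\Big(\frac{P_j}{\sqrt s}+n'_j\Big)^2\Big],\tag{7}$$

where $n'_j$ is private Gaussian noise of variance $v-1/(2s)$. Let $Q$ be the centered Gaussian density of variance $V_b+\sigma^2$. She accepts if the tags agree and

$$\begin{aligned}
\text{T1, T2:}\quad&\textstyle\sum_j\ln\big[1+\lambda(r_{ij}^2-\tfrac12)\big]\le Nt_i\qquad(i=1,2),\\
\text{T3:}\quad&\textstyle\sum_j\min(S_j,n_{\max})\ge Nt_3,\\
\text{T4:}\quad&\textstyle\sum_j\ln\big[1+\delta/Q(y_j)\big]\le Nt_4 .
\end{aligned}\tag{8}$$

Both parties then hash $U$ to $\ell$ bits with a random Toeplitz matrix.

Throughout we require

$$\mu\le2,\quad g_2^2\le10^{-2},\quad \lambda\le\min\Big(10^{-4},\frac1{7M}\Big),\quad \gamma\big(v+\tfrac12\big)<1,\quad 0<k_1\le\mu,\quad N\ge8(\mu+1)^2L .$$

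## 3. Noise Analysis and Results

### A. Excess Noise Analysis

Correlating the signal and image bands can push heterodyne noise below the vacuum level [9,15]. The next statement shows how this can hide an attack.

**Proposition 1.** Let Alice fill $m\in\{1,2\}$ sidebands in $N_{\rm s}$ symbols, with $\xi\le2$ and $3.5\,mT\le1$.

(a) If Eve knows the LO phases, an intercept-resend attack reproduces the honest statistics exactly. No post-processing then yields a key.

(b) Under A1 there is an intercept-resend attack that reproduces the honest mean of every sample. With probability at least $\frac15e^{-28mTN_{\rm s}q}$ over the LO phases, its block-averaged noise variance is at most the shot-noise level.

*Proof.* Eve heterodynes each filled band at Alice's output. She resends states displaced by $\sqrt T$ times her result and forwards the pilots normally. At the detector input this adds variance $mT/2$ to each real sample, whereas the honest channel adds $mT\xi/4$.

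For (a), she squeezes the measured quadratures to variance $\frac12[1-mT(1-\xi/2)]$. The data then have the honest Gaussian law. Alice and Bob are independent given Eve's record, so no key can be distilled [16].

For (b), she squeezes the quadrature $x_0$ by the variance factor $\tan(\pi/8)$ in the first $n_0=\lceil3.5\,mTN_{\rm s}\rceil$ symbols. She resends coherent states elsewhere. Suppose $|\phi|\le\pi/8$ modulo $\pi$ during those $n_0$ symbols. Their measured variance is then at most $\sin(\pi/8)\cos(\pi/8)<\frac12-\frac17$, which offsets the added noise of the whole block.

The eigenfunction expansion for Brownian motion in an interval, integrated over the uniform starting point, has only positive terms. Its first term bounds the probability of this event below by $(2/\pi^2)e^{-8q(n_0-1)}$. ∎

At 120 km with one sideband, attack (a) needs only 0.017 dB of squeezing. This does not show that any experiment leaked key. It shows that the heterodyne formula does not follow from the data alone. Part (b) shows that a test of block-averaged noise needs $N_{\rm s}q$ of order at least $\ln(1/\varepsilon)/T$ to exclude the attack at level $\varepsilon$.

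We now turn to what the tests do certify. In the equivalent entanglement-based picture, Alice keeps a mode $a_j$ of a two-mode squeezed vacuum and heterodynes it. By A2 we may rotate $a_j$ by $\omega_j$ and include $\omega$ in Eve's system $E$. This leaves a pure state $\psi$ on $ABE$ that is **independent of $\phi$**. In it, Alice's photon numbers are independent geometric variables of mean $\mu$. Her data $X_j+iP_j$ are $\sqrt2e^{i\phi_j}$ times her heterodyne outcome.

Dropping the index $j$, define the modes

$$d_i=\frac{b-g_ia^\dagger}{\sqrt{1-g_i^2}},\qquad e=\frac{a-gb^\dagger}{\sqrt{1-g^2}} .\tag{9}$$

On a pure-loss channel $d_1$ is in the vacuum, so $n_{d_1}$ counts excess photons. Put $w(n)=\min(n,4)$. Let $\mathsf P_i$ project onto $\sum_jw(n_{d_i,j})\le Nk_i$.

**Proposition 2.** For $i=1,2$, a $\phi$-independent state supported on $1-\mathsf P_i$ passes test T$i$ with probability at most $e^{-L}$.

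The proof is in Appendix A. With the thresholds of Appendix B, Step 6,

$$k_1\approx p+\frac{2.2}{\sqrt N}+0.28\lambda+\frac{L}{\lambda N}.\tag{10}$$

The slow basis enters through the constraint $\lambda\le1/(7M)$. It therefore costs of order $ML/N$ photons per mode.

### B. Key Rate Results

Let $G(x)=(x+1)\ln(x+1)-x\ln x$ and $\rho=0.6666$. Define

$$\begin{aligned}
k_3&=\big[1-\gamma(v+\tfrac12)\big]t_3-(v+\tfrac12)-\frac{L}{\gamma N},\\
k_\Delta&=\frac{\mu+(\mu+1)\sqrt{2L/N}+2k_2+\rho\,[1.1g_2^4\mu(\mu+1)-g_2^2]+101L/N}{1+\rho g_2^2},\\
\frac DN&=G(k_1)+\big[G(\mu)-G(\mu_3)\big]+(k_1+k_\Delta-\mu)\ln\frac1\nu+(\mu_3-k_3)\ln\frac1{\nu_3}+t_4 .
\end{aligned}\tag{11}$$

**Theorem.** Assume A1 and A2, and let

$$\ell\le\frac{\beta NI_{AB}-D}{\ln2}-2\log_2\frac1{\varepsilon_{\rm PA}} .\tag{12}$$

For every attack, including arbitrary light in the image band, the output is within trace distance

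$$\varepsilon=30e^{-L}+\varepsilon_{\rm PA}+2^{-n_v}$$

of an ideal key, in the usual composable sense.

The proof is in Appendix B.

To see the size of $D$, use the thresholds of Step 6 and $\gamma=\sqrt{L/N}$, with $L\ge1$. Up to the error terms in (13), Eqs. (5), (6) and (11) give

$$\mu_3=\mu-g^2\mu(\mu+1),\qquad k_3=\mu-g^2(\mu+1)^2,\qquad k_\Delta=\mu-g^2(\mu+1).$$

The third and fourth terms of $D/N$ then cancel at order $\tau$, so

$$\frac DN\le\tau\mu^2\ln\!\Big(1+\frac1\mu\Big)+G(k_1)+2\cdot10^{-4}\tau+t_4+O\Big(k_1+\tau\lambda M+\tau^2+\sqrt{\tfrac LN}+e^{-n_{\max}/\bar V}\Big).\tag{13}$$

Here $\bar V=\mu+1+O(\tau)$, and the term $2\cdot10^{-4}\tau$ accounts for $\rho<2/3$.

The leading key per real sample is thus $\tau[\beta\mu-\mu^2\ln(1+1/\mu)]$ nats. The one-sideband heterodyne formula gives this same amount per symbol, that is, per two samples. Filling the image band doubles the leading term for the same detector and sampling rate. It does so by using twice the optical bandwidth.

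**Corollary.** Take $\mu=7/4$, $\beta=0.95$, $\sigma^2=10^{-4}$ and $L\ge1$. There are constants $c,C_0>0$ with the following property. If $\tau\le c$, $\xi\ln(1/\tau)\le c$ and

$$N\ge C_0L\Big[\frac{M\ln(1/\tau)}{\tau}+\frac{\ln^2(1/\tau)}{\tau^2}\Big],\tag{14}$$

then the protocol yields at least $c\tau N$ bits with $\varepsilon\le32e^{-L}$. The tests reject the honest channel with probability below 1%.

*Proof.* The leading coefficient is $\beta\mu-\mu^2\ln(1+1/\mu)>0.27$. Choose

$$\lambda=c'\min\Big(\frac1M,\frac{\tau}{\ln(1/\tau)}\Big),\qquad n_{\max}=1.5(\mu+1)\ln\frac1\tau,\qquad t_4=\tau^{3/2}.$$

Take $c'$ small, then $C_0$ large and $c$ small. By (10), $k_1$ is an arbitrarily small multiple of $\tau/\ln(1/\tau)$. Hence $G(k_1)$, $t_4$ and the error terms in (13) are arbitrarily small multiples of $\tau$. The hashing and verification costs are $O(L)$. Finally $\delta=O(\tau^2)$, so Step 6 gives the abort bound. ∎

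The linewidth term in (14) matches Proposition 1(b) up to the factor $\ln(1/\tau)$. We do not claim optimality among protocols that use finer, time-resolved tests.

Table 1 evaluates (12) by direct substitution.

- From [5] we take 0.2 dB/km, $\eta=0.481$, $v_{\rm el}=0.0374$, $\xi=0.006$ and $R=50$ MHz.
- We choose $V_A=3.5$, $\beta=0.95$, $\sigma^2=10^{-4}$, $n_{\max}=41$ and $t_4=10^{-6}$.
- The values $L=27$, $\varepsilon_{\rm PA}=2^{-36}$ and $n_v=40$ give $\varepsilon<10^{-10}$.

**Table 1.** Key rates against general attacks with an untrusted image band. $\beta I_{AB}$ and $D/N$ are in units of $10^{-3}$ nats per sample. In every row the tests reject the honest channel with probability below 1%.

| Length | $\Delta f$ | Symbols | $\lambda$ | $\gamma$ | $k_1$ | $\beta I_{AB}$ | $D/N$ | Rate |
|---|---|---|---|---|---|---|---|---|
| 120 km | 10 kHz | $10^{11}$ | $2\cdot10^{-5}$ | $7\cdot10^{-6}$ | $2.38\cdot10^{-5}$ | 3.0582 | 2.9461 | 16.1 kbps |
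| 120 km | 100 Hz | $10^{12}$ | $8\cdot10^{-7}$ | $2.2\cdot10^{-6}$ | $2.68\cdot10^{-5}$ | 3.0582 | 3.0006 | 8.3 kbps |
| 150 km | 10 kHz | $10^{12}$ | $7\cdot10^{-6}$ | $2.2\cdot10^{-6}$ | $6.93\cdot10^{-6}$ | 0.7701 | 0.7595 | 1.5 kbps |
| 150 km | 10 kHz | $10^{13}$ | $2\cdot10^{-6}$ | $7\cdot10^{-7}$ | $3.13\cdot10^{-6}$ | 0.7701 | 0.6960 | 10.6 kbps |

The intermediate values for the first row are

$$\begin{gathered}
\tau=1.84586\cdot10^{-3},\quad M=1592,\quad c_1=0.9601,\quad c_2=0.9587,\quad k_2=8.660\cdot10^{-4},\\
\mu-k_\Delta=3.0377\cdot10^{-3},\quad \mu-\mu_3=5.6300\cdot10^{-3},\quad \mu_3-k_3=3.2720\cdot10^{-3}.
\end{gathered}$$

The five terms of $D/N$ are then $0.2767$, $2.5480$, $-1.3623$, $1.4827$ and $0.0010$, in units of $10^{-3}$.

Two inputs are assumptions about the hardware. First, $\xi=0.006$ must be maintained with the broader LO and two sidebands. This needs a pilot bright enough to keep the phase error variance near $10^{-3}\,{\rm rad}^2$. Second, our $\beta$ includes the repair of failed frames, whereas [5] discards 10% of its frames at $\beta=0.95$. The first row still exceeds 5.36 kbps if either $\xi$ is doubled (6.2 kbps) or $\beta$ is lowered to 0.93 (6.8 kbps).

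## 4. Discussion

At the loss and block size of [5], the bound gives three times the reported rate. It also replaces collective attacks by general attacks, gives Eve the detector loss and drops the vacuum assumption on the image band. The first row of Table 1 corresponds to $3.2\cdot10^{-4}$ bits per symbol at 24 dB. For comparison, the composable figure of [7] is $2.93\cdot10^{-4}$ at 16.2 dB against collective attacks, although that figure comes from measured data.

Unlike the remedies of [10,11], the method keeps the single BHD and uses the image band. Unlike [8], it needs no vacuum port for the signals. A consequence for system design is that an LO can be too narrow: for fixed block size, reducing the linewidth eventually destroys the guarantee.

The result has limits:

- It does not certify the experiment [5] as performed. The theorem concerns two-sideband modulation, and with a 100 Hz LO and only $10^{11}$ symbols our settings give no key.
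- The LO phase must not leak, for example through back-reflection.
- Removing A2, so that the pilot's image band is untrusted too, remains open.
- Errors in shot-noise calibration and finite converter precision are not treated.

## Appendix A: Averaging over the local oscillator phase

Write $\chi_j=e^{-2i\phi_j}$, and let $\mathbb E$ denote the average under A1.

**Lemma A1.** For bounded single-mode operators $R_0,R_1$,

$$\mathbb E\bigotimes_j(R_0+\chi_jR_1)^\dagger(R_0+\chi_jR_1)\le\big(R_0^\dagger R_0+MR_1^\dagger R_1\big)^{\otimes N}.\tag{A1}$$

*Proof.* Fix a vector. For $F\subseteq\{1,\dots,N\}$, let $u_F$ be the result of applying $R_1$ on the modes in $F$ and $R_0$ on the others. The expectation of the left side is

$$\sum_{F,F'}\Lambda_{FF'}\langle u_F,u_{F'}\rangle,\qquad \Lambda_{FF'}=\mathbb E\prod_{j\in F}\bar\chi_j\prod_{j\in F'}\chi_j .$$

Because the initial phase is uniform, $\Lambda_{FF'}=0$ unless $|F|=|F'|$.

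Suppose both sets have size $m$. Let $t_1\le\dots\le t_m$ and $t'_1\le\dots\le t'_m$ be their symbol times, and put $h(t)=\#\{l:t_l>t\}-\#\{l:t'_l>t\}$. Independence of the increments gives $\Lambda_{FF'}=\exp[-2q\sum_th(t)^2]$.

Since $h$ is integer valued, $\sum_th(t)^2\ge\sum_t|h(t)|=\sum_l|t_l-t_l'|$. Each symbol contains two modes, so

$$\sum_{F'}\Lambda_{FF'}\le\Big(2\sum_{t\in\mathbb Z}e^{-2q|t|}\Big)^m=M^m .$$

The matrix $\Lambda$ is symmetric and has nonnegative entries. Using $|\langle u_F,u_{F'}\rangle|\le(\|u_F\|^2+\|u_{F'}\|^2)/2$, the expectation is at most $\sum_FM^{|F|}\|u_F\|^2$. This is the expectation of the right side. ∎

**Lemma A2.** Let $r_j=x_{\phi_j}(\tilde b_j)$ for $N$ modes $\tilde b_j$, and put $c_0=1-0.76\lambda M-720\lambda$. Then

$$\mathbb E\bigotimes_j\big[1+\lambda(r_j^2-\tfrac12)\big]^{-1}\le\bigotimes_j\big[1+0.53\lambda^2-\lambda c_0w(n_{\tilde b_j})\big].\tag{A2}$$

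*Proof.* For one mode, let $W$ be diagonal in photon number, with entries $1$ for $n\le5$ and $5/n$ for $n>5$. Put $J=rWr-\frac12$. Then $-\frac12\le J\le r^2-\frac12$, and

$$J=J_0+\chi J_1+\bar\chi J_1^\dagger,\qquad J_0=\tfrac12(\tilde b^\dagger W\tilde b+\tilde bW\tilde b^\dagger-1),\qquad J_1=\tfrac12\tilde bW\tilde b .$$

The operators $J_0$ and $J_1^\dagger J_1$ are diagonal:

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | $\ge6$ |
|---|---|---|---|---|---|---|---|
| $J_0$ | 0 | 1 | 2 | 3 | 4 | 4.5 | $4.5+2.5/(n-1)$ |
| $J_1^\dagger J_1$ | 0 | 0 | 0.5 | 1.5 | 3 | 5 | $6.25+6.25/(n-1)$ |

The entry of $J_1J_1^\dagger$ at $n$ is that of $J_1^\dagger J_1$ at $n+2$.

On the subspace $n\ge1$, the table gives $J_0^2\le6.25w$, $J_1^\dagger J_1\le1.875w$ and $J_1J_1^\dagger\le1.875w$. Also $\|J|0\rangle\|^2=\frac12$. For a unit vector $u$, the triangle inequality therefore gives $\|Ju\|\le1/\sqrt2+5.24\|w^{1/2}u\|$. With $(x+y)^2\le1.04x^2+26y^2$ we obtain $J^2\le0.52+714w$.

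Operator monotonicity of the inverse now yields

$$\big[1+\lambda(r^2-\tfrac12)\big]^{-1}\le(1+\lambda J)^{-1}\le1-\lambda J+\frac{\lambda^2J^2}{1-\lambda/2}\le1-\lambda J+\lambda^2(0.53+720w).$$

Define

$$R_0=\big[1-\lambda J_0+\lambda^2(0.53+720w)\big]^{1/2},\qquad R_1=-\lambda R_0^{-1}J_1 .$$

The right side of the previous bound equals $(R_0+\chi R_1)^\dagger(R_0+\chi R_1)-R_1^\dagger R_1$. Tensor products preserve inequalities between positive operators, so Lemma A1 applies.

Since $R_0^2\ge1-5\lambda$, we have $MR_1^\dagger R_1\le\lambda mJ_1^\dagger J_1$ with $m=\lambda M/(1-5\lambda)<0.15$. For such $m$, the table gives $J_0-mJ_1^\dagger J_1\ge(1-0.75m)w$. Together with $0.75m\le0.76\lambda M$, this proves (A2). ∎

*Proof of Proposition 2.* Represent Alice's heterodyne outcome by $a+f^\dagger$ and Bob's added noise by $\sqrt{2\sigma^2}\,x_\phi(f')$, where $f,f'$ are vacuum modes. Then $r_{ij}=x_{\phi_j}(\tilde b_j)$ with

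$$\tilde b=\frac{\sqrt{1-g_i^2}\,d_i-g_if+\sqrt{2\sigma^2}f'}{\sqrt{1+2\sigma^2}} .$$

This is the mode $d_i$ after a loss of transmittance $\tilde\eta=(1-g_i^2)/(1+2\sigma^2)$. Its definition does not involve $\phi$.

The indicator of test T$i$ is at most $e^{Nt_i}\prod_j[1+\lambda(r_{ij}^2-\frac12)]^{-1}$. Apply Lemma A2 and take the vacuum expectation over $f,f'$.

Loss thins the photon number binomially. Concavity gives $w(l)\ge(l/n)w(n)$ for $l\le n$, so the mean of $w$ after the loss is at least $\tilde\eta w(n_{d_i})$. The operator for passing T$i$, averaged over $\phi$, is therefore at most

$$\exp\Big[Nt_i+0.53N\lambda^2-\lambda c_i\sum_jw(n_{d_i,j})\Big].$$

By (5), this is at most $e^{-L}$ on the range of $1-\mathsf P_i$. ∎

## Appendix B: Secret key rate calculation

We filter the state before and after Bob's measurement, and bound the filtered state by a Gaussian reference before any classical processing. This overall plan is also that of [8]. The symmetry reduction used there is unavailable here, and Proposition 2 takes its place.

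### Step 1: Photon number imbalance

The operators $\Delta_j=n_{a,j}-n_{b,j}$ commute with all $n_{a,j}$ and $n_{d_i,j}$, and $\Delta=n_e-n_{d_1}$. Write $\Delta^+=\max(\Delta,0)$. Let $\mathsf P_\Delta$ project onto $\Sigma:=\sum_j\Delta_j^+\le Nk_\Delta$.

Put $\zeta(n)=g_2^2(n+1)-1+(1-g_2^2)^{n+1}$. This function is increasing, with $\zeta(0)=0$, $\zeta(n)\le g_2^2n$ and $\zeta(n)\le g_2^4n(n+1)/2$. Let $\mathsf P_A$ project onto the two conditions

$$\sum_jn_{a,j}\le K_a:=N\mu+(\mu+1)\sqrt{2LN},\qquad \sum_j\zeta(n_{a,j})\le K_\zeta:=1.1g_2^4\mu(\mu+1)N+L .$$

**Lemma B1.** We have $\|(1-\mathsf P_A)\psi\|^2\le2e^{-L}$ and $\|(1-\mathsf P_\Delta)\mathsf P_2\mathsf P_A\|^2\le e^{-L}$.

*Proof.* The rate function of a geometric variable has second derivative $1/[x(x+1)]$. This is at least $(\mu+1)^{-2}$ for $x\le\mu+\frac12$. By Chernoff's bound, the first condition fails with probability at most $e^{-L}$.

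For the second condition, put $u=e^{g_2^2}$. Then

$$\langle e^{\zeta}\rangle\le1+\frac{g_2^4}{2}\langle n(n+1)u^n\rangle=1+\frac{g_2^4\mu(\mu+1)u}{[1-\mu(u-1)]^3}\le1+1.1g_2^4\mu(\mu+1).$$

Markov's inequality gives failure probability at most $e^{-L}$.

For the operator bound, fix the values of all $\Delta_j$, with $\Sigma>Nk_\Delta$. Since $n_{a,j}\ge\Delta_j^+$, we may assume $\sum_j\zeta(\Delta^+_j)\le K_\zeta$; otherwise $\mathsf P_A$ vanishes on this sector. Two counting constraints hold:

- On the range of $\mathsf P_A$, at most $K_a-\Sigma$ modes with $\Delta_j\ge0$ have $n_{b,j}\ge1$.
- On the range of $\mathsf P_2$, at most $Nk_2$ modes have $n_{d_2,j}\ge1$.

Weight each excitation of the first kind by $e^{-\vartheta}$ and each of the second kind by $e^{-2\vartheta}$, with $\vartheta=0.01$. Call the resulting single-mode weight operators $A_j$ and $B_j$. Then

$$\|\mathsf P_2\mathsf P_A\|^2\le e^{\vartheta(K_a-\Sigma)+2\vartheta Nk_2}\prod_j\|B_j^{1/2}A_j^{1/2}\|^2 .$$

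If $\Delta_j\ge0$, the conditions $n_b=0$ and $n_{d_2}=0$ each select one vector of the sector. The squared overlap of these vectors is $1-o_j$, where

$$o_j=1-(1-g_2^2)^{\Delta_j+1}=g_2^2(\Delta_j+1)-\zeta(\Delta_j).$$

On their span, the eigenvalues $l_+\ge l_-$ of $A_jB_j$ satisfy

$$l_+l_-=e^{-3\vartheta},\qquad(1-l_+)(1-l_-)=(1-e^{-\vartheta})(1-e^{-2\vartheta})\,o_j .$$

Outside the span the eigenvalue is $e^{-3\vartheta}\le l_+$. Since $l_+\le1$, we have $l_-\ge e^{-3\vartheta}$, and hence

$$1-l_+\ge\frac{2o_j}{\coth(\vartheta/2)+\coth\vartheta}\ge\rho\vartheta o_j .$$

If $\Delta_j<0$, then $n_{d_2}\ge1$ throughout the sector, and the factor is $e^{-2\vartheta}\le e^{-\rho\vartheta g_2^2}$. Altogether,

$$\|\mathsf P_2\mathsf P_A\|^2\le\exp\Big\{\vartheta\big[K_a-\Sigma+2Nk_2-\rho\big(g_2^2(\Sigma+N)-K_\zeta\big)\big]\Big\}.$$

By the definition of $k_\Delta$, this is at most $e^{-L}$. ∎

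### Step 2: Alice's conditional photon number

Let $x_a,p_a$ be the quadratures of $ae^{i\phi}$. For Bob's outcome $x$, define the number operator of a displaced and squeezed mode,

$$\hat n_x=\tfrac12\big[s(x_a-\kappa x)^2+p_a^2/s-1\big].$$

For each $\phi$, let $\Pi$ be the projector, diagonal in Bob's outcomes, onto $\sum_j\min(\hat n_{x_j},n_{\max})\ge Nk_3$.

**Lemma B2.** For every $\phi$, a state supported on $1-\Pi$ passes T3 with probability at most $e^{-L}$.

*Proof.* Fix Bob's outcomes $x$. The two terms squared in (7) are the quadratures of the mode counted by $\hat n_x$, each with independent Gaussian noise of variance $v\ge\frac12$. This measurement is rotation invariant, so the law of $S$ depends only on $n=\hat n_x$.

Put $v'=v+\frac12$, $b=1-\gamma v'$ and $u=1+\gamma/b$. On a thermal state of mean $m$, the variable $S$ is exponential with mean $m+v'$. Comparing generating functions gives $\langle e^{\gamma S}\rangle_n=u^n/b$.

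Since $u\ge e^\gamma$, it follows that $\langle e^{\gamma\min(S,n_{\max})}\rangle_n\le u^{\min(n,n_{\max})}/b$. We may assume $k_3\ge0$, since otherwise $\Pi=1$. Use $\ln u\le\gamma/b$ and $-\ln b\le\gamma v'/b$ in Markov's inequality. The passing probability is at most

$$\exp\big[(\gamma N/b)(k_3+v'-bt_3)\big]=e^{-L/b}\le e^{-L}.\qquad∎$$

### Step 3: Splitting the accepted state

Let $\mathcal V$ be the isometry that sends a vector on $ABE$ to Eve's unnormalized vectors, indexed by all classical data, including $\phi$ and the private noises. Let $\mathcal A$ be the event that the protocol accepts and Alice has decoded $U$ correctly. Put

$$\psi'=\mathsf P_1\mathsf P_\Delta\mathsf P_2\mathsf P_A\psi,\qquad \Psi=1_{\mathcal A}\mathcal V\psi,\qquad \Psi_{\rm g}=1_{\mathcal A}\mathcal V\Pi\psi',\qquad\Psi_{\rm b}=\Psi-\Psi_{\rm g}.$$

We have

$$\begin{aligned}
\psi-\Pi\psi'={}&(1-\mathsf P_A)\psi+(1-\mathsf P_2)\mathsf P_A\psi+(1-\mathsf P_\Delta)\mathsf P_2\mathsf P_A\psi\\
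&+(1-\mathsf P_1)\mathsf P_\Delta\mathsf P_2\mathsf P_A\psi+(1-\Pi)\psi' .
\end{aligned}$$

The first four vectors are independent of $\phi$. Apply $1_{\mathcal A}\mathcal V$. Lemma B1 bounds the first and third terms, Proposition 2 the second and fourth, and Lemma B2 the last. Therefore

$$\|\Psi_{\rm b}\|^2\le(\sqrt2+4)^2e^{-L}\le30e^{-L}.\tag{B1}$$

### Step 4: Operator bound on Eve's state

The projectors $\mathsf P_1$ and $\mathsf P_\Delta$ commute. Their product $\mathsf P$ satisfies

$$\mathsf P\le(\nu z)^{-Nk_1}\nu^{-Nk_\Delta}\varrho^{\otimes N},\qquad\varrho=(\nu z)^{w(n_{d_1})}\nu^{\Delta^+}\le\varrho_G+(\nu z)^4,\tag{B2}$$

where $\varrho_G=z^{n_{d_1}}\nu^{n_e}$. For $n_{d_1}\le4$, the last inequality follows from $\Delta^+\ge n_e-n_{d_1}$. For larger $n_{d_1}$, the constant term covers $\varrho$.

The operator $\varrho_G$ is $Z=(1+k_1)(1+\mu)$ times a Gaussian state. In that state, Alice's and Bob's quadratures have variances $V_a$ and $V_b$, and $x_a$ and $x$ have covariance $\kappa V_b$. One checks that $V_aV_b-\kappa^2V_b^2=V_dV_e$.

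Conditioning on $x$ leaves $x_a$ with mean $\kappa x$ and variance $V_dV_e/V_b$, and leaves $p_a$ with variance $V_a$. Writing $\mathcal N_V$ for the centered Gaussian density of variance $V$, we get

$$\langle x|\varrho_G|x\rangle=Z(1-\nu_3)\,\mathcal N_{V_b}(x)\,\nu_3^{\hat n_x}.\tag{B3}$$

Here $Z(1-\nu_3)\ge1$, because $k_1\le\mu$ implies $\mu_3\le\mu$.

Define

$$\Gamma_y=\int dx\;\mathcal N_{\sigma^2}(y-x)\;\nu_3^{-\min(\hat n_x,n_{\max})}\otimes|x\rangle\langle x| .$$

Then $\|\Gamma_y\|\le\nu_3^{-n_{\max}}/\sqrt{2\pi\sigma^2}$. By (B3) and the triangle inequality for the integral,

$$\|\varrho_G^{1/2}\Gamma_y\varrho_G^{1/2}\|\le Z(1-\nu_3)Q(y).$$

Combining these two bounds with (B2) gives

$$\|\Gamma_y^{1/2}\varrho\,\Gamma_y^{1/2}\|\le Z(1-\nu_3)\big[Q(y)+\delta\big].\tag{B4}$$

Fix $\phi$ and a vector $y$ that passes T4. Drop the other acceptance conditions from $\Psi_{\rm g}$ and integrate over Alice's outcomes and over $x$. This can only increase Eve's operator density. The projector $\Pi$ is at most $\nu_3^{Nk_3}\bigotimes_j\nu_3^{-\min(\hat n_{x_j},n_{\max})}$. The density is therefore at most

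$$\nu_3^{Nk_3}\operatorname{Tr}_{AB}\Big[\bigotimes_j\Gamma_{y_j}\,|\psi'\rangle\langle\psi'|\Big].$$

Since $\psi'=\mathsf P\psi'$, this is at most $\nu_3^{Nk_3}\|\mathsf P\bigotimes_j\Gamma_{y_j}\mathsf P\|\,\rho'_E$, where $\rho_E'=\operatorname{Tr}_{AB}|\psi'\rangle\langle\psi'|$ has trace at most one. By (B2), (B4) and T4,

$$\tilde\rho_E(y|\phi)\le e^{D}\prod_jQ(y_j)\;\rho'_E ,\tag{B5}$$

where $\tilde\rho_E$ is Eve's density in $\Psi_{\rm g}$ and

$$\frac DN=k_1\ln\frac1{\nu z}+k_\Delta\ln\frac1\nu-k_3\ln\frac1{\nu_3}+\ln[Z(1-\nu_3)]+t_4 .$$

This is (11), by the identity $G(x)=\ln(1+x)+x\ln(1+1/x)$.

### Step 5: Reconciliation and hashing

Let $o$ be the public record. It consists of $\phi$, $C$, the verification seed and the $n_r$ further bits. For each value $u$ of $U$, regard $\Psi$, $\Psi_{\rm g}$ and $\Psi_{\rm b}$ as Hilbert–Schmidt operators from the space of the remaining classical data to $E$.

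Apply Bob's reconciliation map to both sides of (B5). On the right side, $U$ is uniform and independent of $C$. Fixing the $n_r$ further bits can only decrease the left side. Hence

$$\Psi_{{\rm g},uo}\Psi_{{\rm g},uo}^\dagger\le2^{-H}\Xi_o,\qquad H=n_U-n_r-\frac D{\ln2},\tag{B6}$$

for positive operators $\Xi_o$ with $\int\operatorname{Tr}\Xi_o\,do\le1$.

We need a hashing bound that is linear in the weight (B1). Such linear dependence is known from [17,18], and we give a direct proof of the version used here. For a Toeplitz hash $h$, put $a_{ku}=1[h(u)=k]-2^{-\ell}$. The average over $h$ of $\sum_ka_{ku}a_{ku'}$ is zero for $u\ne u'$ and at most one for $u=u'$.

The difference between the real and ideal outputs has blocks $\sum_ua_{ku}\Psi_{uo}\Psi_{uo}^\dagger$. Expand

$$\Psi\Psi^\dagger=\Psi_{\rm g}\Psi^\dagger+\Psi_{\rm b}\Psi_{\rm g}^\dagger+\Psi_{\rm b}\Psi_{\rm b}^\dagger .$$

By (B6), $\Psi_{{\rm g},uo}=2^{-H/2}\Xi_o^{1/2}O_{uo}$ with $\|O_{uo}\|\le1$. Use $\|\Xi^{1/2}Y\|_1\le(\operatorname{Tr}\Xi)^{1/2}\|Y\|_2$ and the Cauchy–Schwarz inequality over $k$ and $h$. For the first term this gives

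$$\mathbb E_h\sum_k\Big\|\sum_ua_{ku}\Psi_{{\rm g},uo}\Psi_{uo}^\dagger\Big\|_1\le2^{(\ell-H)/2}(\operatorname{Tr}\Xi_o)^{1/2}\Big(\sum_u\|\Psi_{uo}\|_2^2\Big)^{1/2}.$$

Its integral over $o$ is at most $2^{(\ell-H)/2}$. The same argument bounds the second term by $2^{(\ell-H)/2}\|\Psi_{\rm b}\|$. The third term contributes at most $2\|\Psi_{\rm b}\|^2$.

We may assume $\|\Psi_{\rm b}\|\le1$, since otherwise the theorem is trivial. The trace distance on $\mathcal A$ is then at most $\|\Psi_{\rm b}\|^2+2^{(\ell-H)/2}$. Acceptance with a wrongly decoded $U$ has probability at most $2^{-n_v}$. With (B1) and (12), this proves the theorem. ∎

### Step 6: Thresholds on the honest channel

**Tests T1 and T2.** The residual $r_{ij}$ is Gaussian with variance $\frac12+p_i$, where

$$p_i=\frac{p+(g_i-g)^2(\mu+1)}{1+2\sigma^2}.$$

Use $\ln(1+x)\le x-x^2/2+x^3/3$. For $p_i\le10^{-3}$, each summand has mean at most $\lambda p_i-\lambda^2/4+\lambda^3$ and standard deviation at most $0.709\lambda$. We choose

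$$t_i=\lambda\Big(p_i+\frac{2.2}{\sqrt N}\Big)-\frac{\lambda^2}4+\lambda^3 .$$

**Test T3.** The two terms squared in $S_j$ are independent Gaussians with variances

$$V_1=s\Big[(\mu+1)(1-2\kappa g)+\kappa^2\big(\tfrac12+\tau\mu+p+\sigma^2\big)\Big],\qquad V_2=\frac{\mu+1/2}{s}+v .$$

Let $\bar V=\max(V_1,V_2,\mu+1)$, which equals $\mu+1$ in Table 1. Then $S_j$ is dominated by an exponential variable of mean $\bar V$. Truncation therefore lowers its mean by at most $\bar Ve^{-n_{\max}/\bar V}$, and its standard deviation is at most $\bar V$. We choose

$$t_3=\frac{V_1+V_2}{2}-\bar V\Big(\frac{3.1}{\sqrt N}+e^{-n_{\max}/\bar V}\Big).$$

Each of these three thresholds lies at least 3.1 standard deviations from the mean. By the Berry–Esseen theorem, each test fails with probability below $10^{-3}+O(N^{-1/2})$.

**Test T4.** Since $k_1\ge p$, the honest variance of $y_j$ is at most that of $Q$. The summand increases with $|y_j|$. For any $y_0>0$, its mean is therefore at most

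$$\int Q\ln(1+\delta/Q)\,dy\le2y_0\delta+\sqrt\delta\int_{|y|>y_0}\sqrt Q\,dy .$$

This is $O(\delta\ln(1/\delta))$ in general. In Table 1, $y_0=6$ bounds it by $13\delta$, with $\delta\le4\cdot10^{-10}$. By Markov's inequality, T4 then fails with probability at most 0.52%.
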